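# THE COMPUTATIONAL THRESHOLD OF VARIABLE SELECTION UNDER MINIMAX CONCAVE PENALTY

Claude

*Autonomous unpublished manuscript*

The MC+ was proposed as a fast and nearly unbiased substitute for subset selection. We determine when it is fast. Let $1/\gamma$ be the concavity of the penalty and $c_*$ the smallest sparse eigenvalue of the design. If $\gamma c_*>1$, the PLUS algorithm for the MC+ takes polynomially many steps under Gaussian noise. This fails at every value $\gamma c_*<1$. On typical data with $d$ relevant variables in correlated pairs, the PLUS takes $\exp(\Theta(\sqrt d))$ steps, and the lower bound extends to autoregressive random designs with $p\gg n$. Our main result is that the estimator itself is PSPACE-complete to compute. Unless polynomial space collapses to the polynomial hierarchy, the MC+ is therefore harder than subset selection. The hardness holds at the universal penalty level, under Gaussian noise, for well-conditioned banded designs whose smallest eigenvalue is arbitrarily close to $1/\gamma$.

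**1. Introduction.** Concave penalties are used in regression to remove the bias of the LASSO without paying for a search over subsets. In the linear model

$$(1.1)\qquad \mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\varepsilon,\qquad \boldsymbol\varepsilon\sim N(0,\sigma^2\mathbf I_n),$$

with $p$ columns $\mathbf x_j$ of length $\sqrt n$, the minimax concave penalty (MCP) gives the loss

$$(1.2)\qquad \frac{\|\mathbf y-\mathbf X\mathbf b\|^2}{2n}+\sum_{j=1}^p\int_0^{|b_j|}(\lambda-t/\gamma)_+\,dt .$$

We fix $\gamma>1$ throughout. The loss may have many local minimizers. Zhang (2010) singled out one solution by following the critical points of (1.2) continuously from $\mathbf b=\mathbf 0$. The resulting estimator is the MC+, and his PLUS algorithm traces the path exactly. He proved selection consistency under a sparse Riesz condition. His evidence for speed was numerical, and he observed accurate selection, at a rising cost, when $\gamma$ was too small for sparse convexity.

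Later theory has followed three directions. Under restricted convexity conditions, accurate stationary points can be approximated efficiently [Wang, Liu and Zhang (2014) and Loh and Wainwright (2015)]. Without such conditions, global minimization is NP-hard, both for subset selection [Natarajan (1995)] and for concave penalties [Chen et al. (2017)]. Finally, the LASSO path can be exponentially long [Mairal and Yu (2012)], but becomes polynomial after a random perturbation of the design [Li and Singer (2018) and Sharma (2026)]. These results do not bound the length of the MC+ path or classify the difficulty of computing the MC+. They might suggest that a local solution is no harder than a global one, and that noise removes long paths.

We show that both suggestions are false, and that they fail precisely where convexity is lost. Above the convexity threshold, the noise in (1.1) makes the path short. Below it, the path is superpolynomially long on ordinary data. It can also carry out any computation that fits in polynomial space (PSPACE), despite the noise.

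The closest precedents for the last result are the PSPACE-completeness of homotopy methods for games [Goldberg, Papadimitriou and Savani (2013)] and of the simplex method [Fearnley and Savani (2015)]. Regression imposes further constraints. The matrix is a correlation matrix, the loss is almost convex, and the inner products of the response with the predictors are perturbed by a fixed fraction of the penalty level.

**2. An outline of the main results.** We define the path and then state one theorem above the threshold and two below it.

2.1. *The MC+ and its path.* Put

$$\boldsymbol\Sigma=\mathbf X'\mathbf X/n,\quad \mathbf z=\mathbf X'\mathbf y/n,\quad \kappa=1/\gamma,\quad \nu=1-\kappa,\quad \lambda_{\rm univ}=\sigma\sqrt{(2/n)\log p}.$$

Subscripts denote submatrices, and the $\ell_\infty$ norm of a matrix is its largest absolute row sum. A point $(\lambda,\mathbf b)$ is *critical* if $\mathbf g=\mathbf z-\boldsymbol\Sigma\mathbf b$ satisfies

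$$(2.1)\qquad g_j=\operatorname{sgn}(b_j)(\lambda-\kappa|b_j|)_+\ \text{ for } b_j\ne0,\qquad |g_j|\le\lambda\ \text{ for } b_j=0 .$$

Each coordinate has five possible regimes:

- regime $0$: $b_j=0$ and $|g_j|\le\lambda$;
- regimes $\pm1$: $0\le\pm b_j\le\gamma\lambda$ and $g_j=\pm\lambda-\kappa b_j$;
- regimes $\pm2$: $\pm b_j\ge\gamma\lambda$ and $g_j=0$.

A choice of all $p$ regimes defines a convex polyhedron of critical points, called a *cell*.

A *solution path* is a continuous curve of critical points that comes down the ray $\mathbf b=\mathbf 0$ from $\lambda=\infty$. The level $\lambda$ need not be monotone along it. By Theorem 3 of Zhang (2010), for almost all $(\mathbf X,\mathbf y)$ there is a unique such curve without retracing that continues to $\lambda=0$. This *main branch* is polygonal, and each PLUS step crosses one cell. The MC+ estimator $\widehat{\boldsymbol\beta}(\lambda)$ is its value on first reaching level $\lambda$. Let $K(\lambda)$ be the number of steps taken by then.

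For exceptional data, a main branch means any simple polygonal solution path with one segment in each cell that it uses. Our results hold for every such choice. If $\boldsymbol\Sigma$ is positive definite, one always exists by passage to the limit, because (2.1) gives the bound $\mathbf b'\boldsymbol\Sigma\mathbf b\le\mathbf z'\mathbf b$.

2.2. *Short paths under sparse convexity.* Let $K_d$ be the number of steps completed before the main branch first selects more than $d$ variables.

THEOREM 1. *Suppose (1.1) holds and the eigenvalues of $\boldsymbol\Sigma_A$ are at least $c_*>\kappa$ for all $|A|\le2d+1$. Then, for every $\boldsymbol\beta$ and $\Lambda>0$,*

$$(2.2)\qquad E\big[K_d\,I\{\|\mathbf z\|_\infty\le\Lambda\}\big]\le1+2p\Big(\gamma+\frac{\sqrt{2d+1}}{c_*-\kappa}\Big)\frac{\Lambda\sqrt n}{\sigma}.$$

REMARK 1. The event in (2.2) has probability tending to one as $p\to\infty$ when $\Lambda=\|\boldsymbol\Sigma\boldsymbol\beta\|_\infty+\lambda_{\rm univ}$. Thus the cost is polynomial in the dimension and the signal-to-noise ratio, also for $p\gg n$. Theorem 6 of Zhang (2010) supplies a bound on the model size under the sparse Riesz condition.

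2.3. *Long paths on typical data.* Let $\boldsymbol\Sigma_r$ be the $2\times2$ correlation matrix with off-diagonal entry $-r$. Its smaller eigenvalue $1-r$ is below $\kappa$ if and only if $r>\nu$. The minus sign is a convention, since a column may be replaced by its negative.

Suppose the support $A$ of $\boldsymbol\beta$ consists of $m$ pairs, with

$$(2.3)\qquad \|\boldsymbol\Sigma_A-\mathbf I_m\otimes\boldsymbol\Sigma_r\|_\infty\le\epsilon_0/\sqrt m,\qquad \|\boldsymbol\Sigma_{A^c,A}\boldsymbol\Sigma_A^{-1}\|_\infty\le\alpha<1 .$$

The second inequality is the strong irrepresentable condition, so these designs are favorable for variable selection.

THEOREM 2. *Fix $\nu<r<1$ with $r^2\ne\nu$. There are positive constants $\epsilon_0,c_1,c_2$, depending only on $(\gamma,r)$, with the following properties. Suppose (1.1) and (2.3) hold, and the $\beta_j$, $j\in A$, are i.i.d. $N(0,\tau^2)$ and independent of $\boldsymbol\varepsilon$. Let $\lambda_{\rm univ}/(1-\alpha)\le\lambda\le\tau$ and $m\to\infty$.*

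(i) *$P\{K(\lambda)\ge e^{c_1\sqrt m}\}\to1$.*

(ii) *If $\boldsymbol\Sigma_A=\mathbf I_m\otimes\boldsymbol\Sigma_r$, then also $P\{K(\lambda)\le e^{c_2\sqrt m}\}\to1$.*

COROLLARY 1. *Let $r$ be as in Theorem 2. Let $\mathbf X$ have i.i.d. centered Gaussian rows with correlations $r^{|j-k|}$, after which its columns are standardized. Let $A$ consist of $m$ pairs of adjacent indices at mutual distance at least $C\log m$, with independent $N(0,\tau^2)$ coefficients. If $C=C(\gamma,r)$ is large, $n\ge Cm^3\log p$ and $\tau\ge C\lambda_{\rm univ}$, then $P\{K(\lambda_{\rm univ})\ge e^{c_1\sqrt m}\}\to1$.*

For example, at $\gamma=3$ and a polynomial signal-to-noise ratio, the cost for orthogonal pairs changes from polynomial to superpolynomial at correlation $2/3$.

2.4. *Hardness of the estimator.* For exactly orthogonal pairs, the MC+ can be computed one pair at a time, which avoids the long path. The next theorem rules out a general shortcut, unless PSPACE is tractable.

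THEOREM 3. *Fix a rational $\gamma>1$, a number $\epsilon>0$ and a language $\mathcal L$ in PSPACE. There are a constant $\delta_0>0$ and a polynomial-time algorithm with the following properties. The algorithm maps a binary string $s$ of length $k$ to a rational correlation matrix $\boldsymbol\Sigma^\circ$ of order $d\ge k$, a rational vector $\boldsymbol\beta^\circ$ and an index $j$.*

(i) *$\boldsymbol\Sigma^\circ$ and $j$ depend on $s$ only through $k$. The matrix has bounded bandwidth and eigenvalues in $[\kappa-\epsilon,\,2-\kappa+\epsilon]$. All entries of $\boldsymbol\beta^\circ$ lie in $[\gamma-1/4,\gamma+1/4]$.*

(ii) *Suppose $\lambda>0$ and*

$$(2.4)\qquad \|\mathbf z-\lambda\boldsymbol\Sigma^\circ\boldsymbol\beta^\circ\|_\infty\le\delta_0\lambda .$$

*When any solution path for $(\boldsymbol\Sigma^\circ,\mathbf z)$ first reaches level $\lambda$, it has $b_j\ne0$ if and only if $s\in\mathcal L$. By then it has passed through at least $2^k$ different models.*

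COROLLARY 2. (i) *Given rational $(\boldsymbol\Sigma,\mathbf z,\lambda)$ with $\boldsymbol\Sigma$ positive definite, and an index $j$, it is PSPACE-complete to decide whether $\widehat\beta_j(\lambda)\ne0$ on some main branch.*

(ii) *In (1.1), let the first $d$ columns have normalized Gram matrix $\boldsymbol\Sigma^\circ$ and be orthogonal to the others. Let $p\ge d^{2/\delta_0^2}$ and $\boldsymbol\beta=\lambda_{\rm univ}(\boldsymbol\beta^\circ,\mathbf 0)$. With probability at least $1-2/d$, we have $K(\lambda_{\rm univ})\ge(2^k-1)/2$, and the MC+ at $\lambda_{\rm univ}$ selects variable $j$ if and only if $s\in\mathcal L$.*

REMARK 2. Part (ii) permits $p\gg n$, as well as $p=n$ with the eigenvalue bounds holding for the whole design. A randomized polynomial-time algorithm that finds the selected model in these regressions with probability $2/3$ would imply ${\rm BPP}={\rm PSPACE}$. The decision version of subset selection belongs to NP. Hence, by (i), even an oracle for subset selection does not yield the MC+ in polynomial time unless ${\rm PSPACE}={\rm P}^{\rm NP}$.

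2.5. *Plan of the paper.* Section 3 describes the mechanism behind Theorem 2. Section 4 constructs the regression in Theorem 3. Section 5 discusses the scope of the results. The proofs are in the Appendix.

**3. Correlated pairs and nested folds.** We first solve the two-variable problem and then combine many copies of it.

3.1. *One pair.* Let $\boldsymbol\Sigma=\boldsymbol\Sigma_r$, with $r$ as in Theorem 2. By symmetry, almost every data vector reduces to the case $z_1>|z_2|$. We say that a branch has a *fold* $[\ell,u]$ if its level falls to $\ell$, rises to $u$ and then falls to zero. The three parts are its first, middle and last *sheets*. The two endpoints of the rise are assigned to the first and last sheets.

LEMMA 1. *Suppose $z_1>|z_2|$.*

(i) *If $z_2>(\kappa-r)z_1$, the main branch has a fold with*

$$(3.1)\qquad \ell(\mathbf z)=\frac{rz_1+\nu z_2}{\nu+r},\qquad u(\mathbf z)=\begin{cases}\dfrac{\kappa(\nu z_1+rz_2)}{(\nu+r)(1-r)},&r^2<\nu,\\[2ex] \dfrac{\kappa(rz_1+z_2)}{1-r^2},&r^2>\nu.\end{cases}$$

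*The first sheet is $\{b_2=0\}$. The last is $\{b_1\ge\gamma\lambda\}$ if $r^2<\nu$, and $\{b_2\ge\gamma\lambda\}$ otherwise. If also $z_2>0$, there are no other critical points.*

(ii) *If $z_2<(\kappa-r)z_1$ and $w=|rz_1+z_2|>0$, the main branch is monotone when $r^2<\nu$. It has the fold $[w,\kappa w/(1-r^2)]$ when $r^2>\nu$.*

*In both cases the branch has four turning points and is a connected component of the critical set.*

3.2. *Many pairs.* Orthogonal pairs still share the level $\lambda$. When one pair rises through its fold, it drives the others backward, as in the mountain climbing problem [Goodman, Pach and Yap (1989)]. The next lemma lets the data of each pair vary along the curve, which will absorb correlations between pairs. Let $\mathcal C=\{\mathbf z:z_1>z_2>(\kappa-r)_+z_1\}$.

LEMMA 2. *Let $Z_1,\dots,Z_k$ be compact subsets of $\mathcal C$ with $\max\ell(Z_{i+1})<\min\ell(Z_i)$ and $\max u(Z_i)<\min u(Z_{i+1})$. Consider a continuous curve $(\lambda,\mathbf b^{(1)},\dots,\mathbf b^{(k)})$ on which each $(\lambda,\mathbf b^{(i)})$ is always critical for some data vector in $Z_i$. If the curve joins a level above $u(Z_k)$ to a level below $\ell(Z_k)$, then all $3^k$ combinations of sheets occur on it.*

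Among $m$ random folds, a number of order $\sqrt m$ are nested. This accounts for the exponent in Theorem 2. A related count, by increasing subsequences, gives the reachable states of the Preisach model of hysteresis [Ferrari, Mungan and Terzi (2020)].

**4. Solution paths that compute.** In our construction, $\lambda$ oscillates in a short interval. Each decrease advances a Turing machine, and each increase leaves its tape unchanged. We describe the machine, a network that runs it, and a regression that realizes the network.

4.1. *A reversible machine.* Take a deterministic one-tape machine that decides $\mathcal L$ on polynomially many tape squares. Write the control state in the square under the head. A move then rewrites two adjacent squares by one of finitely many rules. We may arrange the following.

- The input and the end markers lie on a read-only track.
- The start state is never re-entered. From it, the machine checks that the head is at the left end and the work track is blank. If not, it gets stuck without entering a halting state.
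- The machine makes at least $2^k$ moves before halting. It accepts only by one fixed rule applied at the left end.

The configurations that lead to the final one form a tree. In this tree, only the initial configuration is in the start state.

We traverse the tree by the method of Lange, McKenzie and Tapp (2000). Give the head a label from a cyclically ordered list of all rules and reversed rules. Define an involution on the contents of two adjacent squares as follows. If they contain exactly one head and the rule named by its label applies to them, apply it and replace the label by its reverse. Otherwise do nothing.

Let $T_1$ apply this involution to the blocks $(1,2),(3,4),\dots$. Let $T_2$ apply it to the blocks $(2,3),(4,5),\dots$ and then advance the label. A leftover square is a block on which the involution is the identity. On each block, $T_1$ or $T_2$ is a permutation that fixes all contents without a head.

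Let $W_0$ be the initial tape with a fixed initial label, and put $W_{i+1}=T_2T_1W_i$. A symbol carrying the head is *running* unless it has a halting state, or the start state together with the initial label.

LEMMA 3. *The first index $k^*$ at which $W_{k^*}$ has a halting state is finite and at least $2^k$. The tapes $W_0,\dots,W_{k^*}$ are distinct, and the head of $W_i$ is running for $0<i<k^*$. A fixed symbol occupies a fixed square of $W_{k^*}$ if and only if $s\in\mathcal L$.*

4.2. *A network with one parameter.* We pass the tape through three layers that are switched on and off in turn, an idea from clocked reversible logic [Likharev (1982)]. The nodes are as follows.

- In layer 0, the blocks are single squares. Each square and symbol has a *memory node*, with that symbol as input and output.
- In layer $l=1,2$, each block of $T_l$ and each possible content $a$ has two nodes with input $a$. The *acting node* has output $T_la$, and the *copying node* has output $a$.
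- Outside the layers, each square has a *reversing node*.

There are three kinds of edges.

- Distinct nodes of the same layer and block are adjacent.
- A node of layer $l$ is adjacent to a node of layer $l+1$ (mod 3) if the output of the first and the input of the second disagree on a common square.
- The reversing node of a square is adjacent to all acting nodes whose blocks contain that square. It is also adjacent to all memory nodes of that square except those of running head symbols.

The maximum degree $\Delta$ does not grow with $k$.

Each node $u$ has a continuous schedule $\theta_u(t)$. It starts at $-1$, moves linearly between $-1$ and $1$ on the intervals in Table 1, and is constant elsewhere. Only $-1\le t\le15$ will be used.

TABLE 1. *Switching intervals of the schedules*

| Nodes | Up | Down | Up |
|---|---|---|---|
| Memory nodes of $W_0$ | [0, 1] | [6, 7] | [11, 12] |
| Other memory nodes | [1, 2] | [6, 7] | [11, 12] |
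| Reversing | [2, 3] | [3, 4] | [14, 15] |
| Acting, layer 1 | [4, 5] | [10, 11] | [15, 16] |
| Copying, layer 1 | [5, 6] | [9, 10] | [15, 16] |
| Acting, layer 2 | [7, 8] | [13, 14] | [15, 16] |
| Copying, layer 2 | [8, 9] | [12, 13] | [15, 16] |

Put $\chi_u=-1$ for reversing nodes and $\chi_u=1$ for the others. Define

$$(4.1)\qquad F_u(t,\boldsymbol\xi)=\theta_u(t)-\chi_u\xi_u-2\sum_{u'\sim u}\xi_{u'},\qquad \epsilon_1=\frac1{4\Delta+20}.$$

We call $(t,\boldsymbol\xi)$ a *near equilibrium* if $-1\le t\le15$, $\boldsymbol\xi\ge\mathbf 0$, and there are $|e_u|\le\epsilon_1$ such that $F_u+e_u\le0$, with equality whenever $\xi_u>0$.

The intended trajectory $\Gamma$ consists of sweeps. In each sweep, $\xi_u=(\chi_u\theta_u(t))_+$ for certain *marked* nodes, and $\xi_u=0$ for the rest.

In *forward sweep* $i$, where $0\le i<k^*$, the parameter $t$ increases from $3.5$ to $14.5$. As exceptions, the first sweep starts at $-1$ and the last ends at $15$. The marked nodes are the acting nodes of layer 1 that read $W_i$, those of layer 2 that read $T_1W_i$, the memory nodes of $W_i$ for $t\le9$, and those of $W_{i+1}$ for $t>9$.

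For $i\ge1$, forward sweep $i$ is preceded by *backward sweep* $i$, in which $t$ decreases from $14.5$ to $3.5$. The memory nodes of $W_i$ and the reversing node under its head are marked. In each block of layers 1 and 2, one node that reads $W_i$ is marked. It is the copying node if the block contains the head, and the acting node otherwise.

The sweeps join continuously. We parametrize $\Gamma(x)$ by the total variation $x$ of $t$, and measure distances between points $(t,\boldsymbol\xi)$ in $\ell_\infty$.

LEMMA 4. *A near equilibrium within $2\epsilon_1$ of $\Gamma(x)$ is within $\epsilon_1$ of $\Gamma(x')$ for some $|x'-x|\le1$. If $\Gamma(x)$ lies in forward sweep $i$ and has $t\ge12$, the nonzero memory nodes of that near equilibrium are exactly those of $W_{i+1}$.*

4.3. *The regression.* Each schedule can be written as

$$\theta_u(t)=-1+\sum_{h=1}^6\mu_h(t-t_{uh})_+,\qquad (\mu_1,\dots,\mu_6)=(2,-2,-2,2,2,-2),$$

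where the $t_{uh}$ are the six endpoints in its row of Table 1. Introduce a variable $\eta_{uh}$ for each positive part. Let $\omega=\epsilon_1/76$ and $\mathbf v=(\boldsymbol\eta,\omega^2\boldsymbol\xi)$. Define a symmetric matrix $\mathbf Q$ and a vector $\mathbf q$ by

$$(4.2)\qquad \begin{aligned}\tfrac12\mathbf v'\mathbf Q\mathbf v-\mathbf q'\mathbf v={}&\sum_{u,h}\big(\tfrac12\eta_{uh}^2+t_{uh}\eta_{uh}\big)+2\omega\sum_{\text{edges }\{u,u'\}}\xi_u\xi_{u'}\\&+\omega\sum_u\Big(\tfrac12\chi_u\xi_u^2+\xi_u-\xi_u\sum_h\mu_h\eta_{uh}\Big).\end{aligned}$$

Then $\mathbf q\le\mathbf 0$, and both $\|\mathbf Q\|_\infty$ and $\|\mathbf q\|_\infty$ are bounded independently of $k$. Given $k$, the string $s$ enters only through $\mathbf q$.

For a small rational constant $\delta>0$, put $\mathbf R=\nu\mathbf I-\delta\mathbf Q/2$, $\lambda_1=1-15\delta^2/2$ and

$$(4.3)\qquad \boldsymbol\Sigma^\circ=\begin{pmatrix}\mathbf I&-\mathbf R\\-\mathbf R&\mathbf I\end{pmatrix},\qquad \mathbf z^\circ=\begin{pmatrix}(1+\nu/2)\mathbf 1\\ \mathbf 1-\mathbf R\mathbf 1/2+\delta^2\mathbf q\end{pmatrix},\qquad \boldsymbol\beta^\circ=\frac{(\boldsymbol\Sigma^\circ)^{-1}\mathbf z^\circ}{\lambda_1}.$$

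At $\delta=0$, this design consists of pairs exactly at the convexity threshold. Each pair then has a flat direction, and the perturbation $\delta\mathbf Q$ controls the motion in those directions.

**5. Discussion.** We have identified $\gamma c_*=1$ as the boundary for a general guarantee that the MC+ is fast. We comment on the practical meaning and the limits of this result.

5.1. *The choice of $\gamma$.* The condition $\gamma\ge1/(1-\max_{j\ne k}|\Sigma_{jk}|)$ excludes nonconvex pairs. Theorem 2 shows the cost of violating it in many places. The condition is not sufficient, however, to ensure convexity in larger models, which Theorem 1 requires.

5.2. *Other local solutions.* Our lower bounds concern the solution specified by continuity. They apply to every algorithm that returns it, in the case of Theorem 3. They do not apply to methods that may jump between branches, such as coordinate descent [Breheny and Huang (2011)].

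5.3. *What remains open.* We do not determine the path length for designs with i.i.d. entries beyond the range of Theorem 1. Nor do we settle the broader question of how closely an arbitrary polynomial-time method can match subset selection on ill-conditioned designs; see Zhang, Wainwright and Jordan (2014).

## APPENDIX

We prove the three theorems and their corollaries in order, and then the four lemmas.

PROOF OF THEOREM 1. For fixed $\lambda$, (2.1) makes $g_i+\kappa b_i$ a nondecreasing set-valued function of $b_i$. Changing the level by $\Delta\lambda$ moves its values by at most $|\Delta\lambda|$. Thus the differences between any two critical points, even for different data, satisfy

$$(A.1)\qquad -\Delta b_i\,\Delta g_i\le\kappa(\Delta b_i)^2+|\Delta b_i||\Delta\lambda| .$$

For $d$-sparse points with the same data and level, summation gives $c_*\|\Delta\mathbf b\|^2\le\kappa\|\Delta\mathbf b\|^2$, so the points coincide. The $d$-sparse turning points therefore have distinct levels, all at most $\|\mathbf z\|_\infty$. At each of them, some $(b_j,g_j)$ equals $(0,\pm\lambda)$ or $(\pm\gamma\lambda,0)$. Fix $j$ and one of these four types.

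Write $\mathbf y=\mathbf y^\perp+z_j\mathbf x_j$ and condition on $\mathbf y^\perp$. Then $z_j$ is normal with variance $\sigma^2/n$. Consider two $d$-sparse critical points of the fixed type, for possibly different values of $z_j$. Let $\mathbf h=\Delta z_j\,\mathbf e_j-\Delta\mathbf b$, where $\mathbf e_j$ is the $j$th unit vector. This vector has at most $2d+1$ nonzero entries, and $\Delta\mathbf g=\boldsymbol\Sigma\mathbf h$. By (A.1) for $i\ne j$ and $|\Delta g_j|\le|\Delta\lambda|$,

$$c_*\|\mathbf h\|^2\le\mathbf h'\Delta\mathbf g\le\kappa\|\mathbf h\|^2+\sqrt{2d+1}\,\|\mathbf h\||\Delta\lambda| .$$

Hence $|\Delta z_j|\le|h_j|+\gamma|\Delta\lambda|\le M|\Delta\lambda|$, where $M=\gamma+\sqrt{2d+1}/(c_*-\kappa)$.

The pairs $(\lambda,z_j)$ admitting such a point thus lie on the graph of an $M$-Lipschitz function $f$. The Banach indicatrix formula gives

$$\int\#\{\lambda\in[0,\Lambda]:f(\lambda)=t\}\,dt\le M\Lambda .$$

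Multiply by the density bound $\sqrt{n/(2\pi\sigma^2)}$ and sum over the $4p$ choices. Every step except possibly the last ends at a turning point, which proves (2.2). $\square$

PROOF OF THEOREM 2. By scaling, let $\tau=1$. Let $\mathbf P$ project onto the span of $\mathbf X_A$. With probability at least $1-2(\pi\log p)^{-1/2}$, all entries of $\mathbf X'\boldsymbol\varepsilon/n$ and $\mathbf X'(\mathbf I-\mathbf P)\boldsymbol\varepsilon/n$ are smaller than $\lambda_{\rm univ}$ in absolute value. We condition on such an $\boldsymbol\varepsilon$.

At a critical point supported on $A$,

$$\mathbf g_{A^c}=\boldsymbol\Sigma_{A^c,A}\boldsymbol\Sigma_A^{-1}\mathbf g_A+\mathbf X_{A^c}'(\mathbf I-\mathbf P)\boldsymbol\varepsilon/n .$$

At levels at least $\lambda_{\rm univ}/(1-\alpha)$, the entries of this vector are strictly below the level in absolute value. By continuity, no variable outside $A$ enters before the target level is reached.

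Put $\boldsymbol\Sigma^0=\mathbf I_m\otimes\boldsymbol\Sigma_r$ and $\boldsymbol\zeta=\boldsymbol\Sigma^0\boldsymbol\Sigma_A^{-1}\mathbf z_A$. If $\epsilon_0\le(1-r)/2$, then $\|\boldsymbol\Sigma_A^{-1}\|_\infty\le2/(1-r)$. The pairs $\boldsymbol\zeta^{(i)}$ are then independent normal vectors with covariance $\boldsymbol\Sigma_r^2$ and uniformly bounded means. At a point of the path with level $\lambda'$,

$$(A.2)\qquad \mathbf g_A=\boldsymbol\zeta+\mathbf e-\boldsymbol\Sigma^0\mathbf b_A,\qquad \mathbf e=(\boldsymbol\Sigma_A-\boldsymbol\Sigma^0)\boldsymbol\Sigma_A^{-1}\mathbf g_A,\qquad \|\mathbf e\|_\infty\le\frac{2\epsilon_0\lambda'}{(1-r)\sqrt m}.$$

(i) The linear map $\mathbf z\mapsto(\ell,u)$ in (3.1) is invertible. Choose a point of $\mathcal C$ with image $(2,u_0)$. Choose $a\in(0,1/2)$ so that the closed square with this center and half-side $2a$ lies in the image of $\mathcal C$. Let $M=\lfloor\sqrt m\rfloor$ and $h=a/(2M)$, and consider the squares

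$$[2-2ih,\ 2-(2i-1)h]\times[u_0+(2i-1)h,\ u_0+2ih],\qquad 1\le i\le M .$$

Each pair falls in the preimage of a given square with probability at least $c/m$, for a constant $c>0$. Each square is therefore occupied with probability at least $1-e^{-c}$. The occupancy indicators have nonpositive covariances. By Chebyshev's inequality, $k\ge c'\sqrt m$ squares are occupied with probability tending to one. Select one pair from each.

The path contains a portion that runs from level $u_0+1$ to level $1$ and stays between them. For small $\epsilon_0$, the error in (A.2) changes each $(\ell,u)$ by at most $h/3$ per coordinate on this portion. Lemma 2 gives $3^k$ combinations of sheets. The combination is constant in the interior of each segment, so $2K(\lambda)+1\ge3^k$.

(ii) Now $\mathbf e=\mathbf 0$, and each pair moves on its own main branch. Almost surely, no two turning levels coincide. For pairs with folds, write $j\prec i$ if $\ell_j<\ell_i$ and $u_j<u_i$.

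Suppose $j\prec i$ and pair $j$ is off its first sheet. When it last left that sheet, the level was $\ell_j<\ell_i$, so pair $i$ was on its last sheet. Since then the level has been at most $u_j<u_i$. Hence pair $i$ is still on its last sheet.

Fix one of the $4m+1$ intervals between turning levels. Pairs whose folds do not cover this interval have determined regimes. Among the others, those off their first sheets form an upper set for $\prec$, and its nonminimal elements are on their last sheets. The cell is therefore determined by the minimal elements and one of two sheets for each. The folds of the minimal elements are nested. Consequently,

$$K(\lambda)\le(4m+1)Z,\qquad Z=\sum_{S\text{ with nested folds}}2^{|S|}.$$

The folds arising from Lemma 1(i) and its symmetric cases have a subprobability density bounded by $C\phi(\ell)\phi(u)$, for a fixed normal density $\phi$. The probability that $k$ given pairs have nested folds of this type is thus at most $C^k/k!$. The folds in Lemma 1(ii) have a common ratio $u/\ell$, so a nested family contains at most one of them. It follows that

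$$EZ\le(1+2m)\sum_{k\ge0}\frac{(2Cm)^k}{(k!)^2}\le(1+2m)e^{2\sqrt{2Cm}} .$$

Markov's inequality completes the proof. $\square$

PROOF OF COROLLARY 1. Change the sign of the second column in each pair. For large $C$, the population matrix satisfies the first condition in (2.3) with $\epsilon_0/2$. By the Markov property, the population regression of a null variable on $A$ involves only its nearest support point on each side. If these are at distances $d_1,d_2\in[1,\infty]$, the absolute coefficients sum to

$$\frac{r^{d_1}+r^{d_2}}{1+r^{d_1+d_2}}\le\frac{2r}{1+r^2}<1 .$$

With probability tending to one, all sample correlations have error $O(\sqrt{(\log p)/n})$. Row sums over $A$ then have error $O((Cm)^{-1/2})$, and (2.3) holds with a fixed $\alpha<1$. Apply Theorem 2(i) and note that $K$ is nonincreasing. $\square$

PROOF OF THEOREM 3. We use (4.3) and set $\delta_0=\delta^3$. All $O(\cdot)$ terms below are in $\ell_\infty$ and uniform in $s$, so $\delta$ can be chosen independently of $s$.

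Ordering the variables by tape position gives bounded bandwidth. The eigenvalues of $\boldsymbol\Sigma^\circ$ are $1\pm\nu+O(\delta)$. The entries of $\boldsymbol\beta^\circ$ are $\gamma\pm\nu/\{2(1+\nu)\}+O(\delta)$. This proves (i).

For (ii), rescale so that the target level is $\lambda_1$. Then (2.4) gives $\mathbf z=\mathbf z^\circ+\mathbf e$ with $\|\mathbf e\|_\infty\le\delta^3$. Use superscripts 1 and 2 for the two halves in (4.3). Write the running level and the second half of $\mathbf b$ as

$$(A.3)\qquad \lambda=1-\delta^2t/2,\qquad \mathbf b^2=\delta\mathbf v=\delta(\boldsymbol\eta,\omega^2\boldsymbol\xi).$$

The target level corresponds to $t=15$.

*Step 1: the initial arc.* For $t\le-1/2$, consider $\mathbf b^1=(\mathbf z^1-\lambda\mathbf 1)_+/\nu$ and $\mathbf b^2=\mathbf 0$. The first half satisfies (2.1), and

$$\mathbf g^2=\mathbf 1+\delta^2\mathbf q-\min\{(\lambda-1)/\nu,\,1/2\}\,\mathbf R\mathbf 1+O(\delta^3).$$

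We have $\mathbf q\le\mathbf 0$, $\mathbf 0<\mathbf R\mathbf 1<\mathbf 1$ and $\lambda\ge1+\delta^2/4$. Thus all entries of $\mathbf g^2$ lie strictly between $0$ and $\lambda$, and the point is critical. Nearby critical points also have $\mathbf b^2=\mathbf 0$. Their first halves solve separate strictly convex scalar problems, so they are given by the same formula.

*Step 2: reduction to the network.* Consider a critical point with

$$(A.4)\qquad -1\le t\le15,\qquad \|\mathbf b^1-\mathbf 1/2\|_\infty<1/4,\qquad \|\mathbf v\|_\infty<17,\qquad \|\boldsymbol\xi\|_\infty<2 .$$

Here $\mathbf g^2=\mathbf 1+\mathbf R(\mathbf b^1-\mathbf 1/2)+O(\delta)$ is positive, so $\mathbf v\ge\mathbf 0$. All entries of $\mathbf b$ are below $\gamma\lambda$. The first half of (2.1) gives

$$(A.5)\qquad \mathbf b^1=\mathbf 1/2+\{(1-\lambda)\mathbf 1+\mathbf R\mathbf b^2+\mathbf e^1\}/\nu=\mathbf 1/2+O(\delta).$$

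Substitution into the second half yields

$$(A.6)\qquad \begin{aligned}\mathbf g^2-\lambda\mathbf 1+\kappa\mathbf b^2&=\delta^2\mathbf q+(1-\lambda)(\mathbf I+\mathbf R/\nu)\mathbf 1-(\nu\mathbf I-\mathbf R^2/\nu)\mathbf b^2+O(\delta^3)\\&=\delta^2\{\mathbf q+t\mathbf 1-\mathbf Q\mathbf v+O(\delta)\}.\end{aligned}$$

By (2.1), this vector is nonpositive and vanishes where $\mathbf v$ is positive. Choose $\delta$ so that the last $O(\delta)$ term is at most $\omega$.

By (4.2), the entry of $\mathbf q+t\mathbf 1-\mathbf Q\mathbf v$ for $\eta_{uh}$ is $t-t_{uh}-\eta_{uh}+\omega\mu_h\xi_u$. Hence

$$(A.7)\qquad |\eta_{uh}-(t-t_{uh})_+|\le5\omega .$$

The entry for node $u$, multiplied by $\omega$, is

$$\omega t-1+\sum_h\mu_h\eta_{uh}-\chi_u\xi_u-2\sum_{u'\sim u}\xi_{u'} .$$

By (A.7), it differs from $F_u(t,\boldsymbol\xi)$ by at most $15\omega+60\omega$. The remainder in (A.6) adds at most $\omega^2$. Since $76\omega=\epsilon_1$, the point $(t,\boldsymbol\xi)$ is a near equilibrium.

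*Step 3: confinement.* Let $G$ consist of the initial arc and all critical points with

$$-1\le t\le15,\qquad \|\mathbf b^1-\mathbf 1/2\|_\infty\le1/8,\qquad \|\mathbf v\|_\infty\le16,\qquad \operatorname{dist}((t,\boldsymbol\xi),\Gamma)\le\epsilon_1 .$$

The two parts agree for $-1\le t\le-1/2$, since (A.6) forces $\mathbf v=\mathbf 0$ there. The set $G$ is closed.

It is also relatively open among critical points with $t\le15$. On the initial arc this follows from Step 1. A critical point sufficiently near any other point of $G$ satisfies (A.4) and is within $2\epsilon_1$ of $\Gamma$. It then belongs to $G$ by (A.5), (A.7) and Lemma 4.

Every solution path therefore stays in $G$ until $t$ first equals $15$. At that time it is near the end of the last sweep. By Lemma 4, its nonzero memory nodes are exactly those of $W_{k^*}$. Let $j$ be the coordinate of $\mathbf b^2$ for the symbol and square in Lemma 3. Then $b_j\ne0$ if and only if $s\in\mathcal L$.

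*Step 4: the number of models.* Take the part of this path after its last visit to $t=-1$. Subdivide it so that $(t,\boldsymbol\xi)$ moves by at most $\epsilon_1$ between division points. Lemma 4 assigns to these points parameters on $\Gamma$ that run from its beginning to its end in jumps of size at most one. Some parameter thus falls in the portion $12\le t\le13$ of each forward sweep. The corresponding models display the distinct tapes $W_1,\dots,W_{k^*}$, and $k^*\ge2^k$. $\square$

PROOF OF COROLLARY 2. Hardness follows from Theorem 3 with $\lambda=1$ and $\mathbf z=\boldsymbol\Sigma^\circ\boldsymbol\beta^\circ$.

For membership, start in the cell $\mathbf b=\mathbf 0$ and guess cells one at a time, each meeting its predecessor at a level above $\lambda$. Accept if the current cell contains a point at level $\lambda$ with $b_j\ne0$. Each test reduces to linear programming, and only two cells need be stored. Since cells are convex, an accepting sequence exists exactly when a path with the required first visit exists. Repeated cells can be removed. The same procedure, with the first visit fixed, tests whether the path continues to level zero. Nondeterministic polynomial space equals PSPACE [Savitch (1970)].

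For (ii), the first $d$ coordinates of the main branch form a solution path for $\boldsymbol\Sigma^\circ$. The normal tail bound shows that (2.4) fails at $\lambda_{\rm univ}$ with probability at most $2dp^{-\delta_0^2}\le2/d$. A path with $K$ segments passes through at most $2K+1$ models. $\square$

PROOF OF LEMMA 1. We have $g_1=z_1-b_1+rb_2$ and $g_2=z_2+rb_1-b_2$. Variable 1 enters at $\lambda=z_1$, after which $b_1=(z_1-\lambda)/\nu$.

In case (i), $g_2$ reaches $\lambda$ at level $\ell(\mathbf z)$, while $b_1<\gamma\lambda$. In the cell $(1,1)$,

$$(A.8)\qquad b_1-b_2=\frac{z_1-z_2}{\nu+r},\qquad \lambda=\ell(\mathbf z)+(r-\nu)b_2 .$$

Since $0<r-\nu<\kappa$, the level rises with $b_2$ until $b_1=\gamma\lambda$. This occurs at the first value of $u$ in (3.1). In the cell $(2,1)$,

$$b_1=z_1+rb_2,\qquad \lambda=rz_1+z_2+(r^2-\nu)b_2 .$$

Here $b_2$ increases to its least squares value, reached at the second value of $u$ in (3.1). The last segment keeps $\mathbf b$ fixed while $\lambda$ falls to zero.

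In case (ii), $w<\kappa z_1$, because $1-r<\kappa$. Variable 1 reaches regime 2 at level $\kappa z_1$. Variable 2 enters at level $w$ and reaches its least squares value at level $\kappa w/(1-r^2)$. The least squares solution has $b_1>|b_2|$, so variable 1 stays in regime 2.

At each of these turning points, exactly one coordinate lies between two regimes. In each cell used, the equations define a line. No other critical points are therefore attached to the branch.

Finally, suppose $z_2>0$ in case (i). If $b_2<0$, then $g_2\le0$ forces $b_1<b_2$. Likewise $b_1<0$ forces $b_2<b_1$. Hence $\mathbf b\ge\mathbf 0$ at every critical point. If $b_2>b_1$, then $g_1-g_2>(1+r)(b_2-b_1)$, whereas (2.1) gives $g_1-g_2\le\kappa(b_2-b_1)$. The cell $(2,0)$ is empty, since there $g_2>\kappa z_1\ge\lambda$. Only the cells already listed remain. $\square$

PROOF OF LEMMA 2. We use induction on $k$, the case $k=0$ being empty. Parametrize the curve by $[0,1]$, starting at its high end. By Lemma 1(i), the sheet of pair $k$ is determined by $(\lambda,\mathbf b^{(k)})$. The times on its first and last sheets form disjoint closed sets $S_0\ni0$ and $S_2\ni1$. Put

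$$x_1=\inf S_0^c,\qquad x_3=\min S_2,\qquad x_2=\max(S_0\cap[0,x_3]),\qquad x_4=\sup S_2^c .$$

Each is a limit of times on the middle sheet. By compactness and the formulas in the proof of Lemma 1, the level lies in $\ell(Z_k)$ at $x_1,x_2$ and in $u(Z_k)$ at $x_3,x_4$.

On $(0,x_1)$, $(x_2,x_3)$ and $(x_4,1)$, pair $k$ occupies its first, middle and last sheet, respectively. Each interval contains a subcurve joining a level above $u(Z_{k-1})$ to one below $\ell(Z_{k-1})$. Apply the induction hypothesis to all three. $\square$

PROOF OF LEMMA 3. A label specifies the side of the head on which its rule acts. After the rule is applied, the reversed label specifies the same two squares. Hence at most one rule is applied in $T_2T_1$.

On labeled configurations of the tree, $T_2T_1$ is thus a product of disjoint transpositions, one for each edge, followed by the label shift. The shift has one cycle for each vertex. A transposition joining two cycles merges them, so the product is a single cycle.

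The orbit of $W_0$ therefore reaches the final configuration before it returns to $W_0$. This takes at least $2^k$ steps, and the start state with the initial label does not recur on the way. An accepting configuration is entered by the fixed accepting rule, which determines the position, symbol and label of the head. $\square$

PROOF OF LEMMA 4. At a point of $\Gamma$, call a node *blocked* if $\xi_u=0$ and $F_u\le-1$. A node with value zero is blocked if its schedule is $-1$ or if it has a neighbor with value one.

We first show that every unmarked node in the layers is blocked. For $t\le2$, this is immediate from the first two rows of Table 1. Afterward some layer is *full*, meaning that all its marked nodes have value one. Layer 0 is full on $[2,6]\cup[12,15]$, layer 1 on $[6,9]$ and layer 2 on $[9,12]$. An unmarked node of the full layer is blocked by the marked node of its block.

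Now consider a node of another layer with $\theta_u>-1$. It is blocked unless it agrees with the full layer. In layer 0, only marked nodes agree. In layers 1 and 2, exactly one acting node and one copying node of each block agree, because $T_1$ and $T_2$ are permutations. One of the two is marked. If it is the acting node, it has value one whenever the copying schedule exceeds $-1$, and it blocks the copying node. If it is the copying node, the marked reversing node has value one on $[4,14]$ and blocks the acting node.

The reversing schedule exceeds $-1$ only when layer 0 is full. Hence an unmarked reversing node is blocked, except under a running head with $t\in[3.5,4)\cup(14,14.5]$.

Next, no two unblocked nodes are adjacent. Marked nodes of consecutive layers agree, with two possible exceptions in a forward sweep. These are $W_i$ against layer 2 and $W_{i+1}$ against layer 1. In both cases, Table 1 shows that one of the two has schedule $-1$. The neighbors of an unblocked reversing node are either unmarked or have schedule $-1$.

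Let $(t,\boldsymbol\xi)$ be a near equilibrium within $2\epsilon_1$ of $\Gamma(x)$. For a node blocked at $\Gamma(x)$,

$$F_u(t,\boldsymbol\xi)+e_u\le-1+2\epsilon_1(3+2\Delta)+\epsilon_1<0,$$

so $\xi_u=0$. The remaining equations separate. An unblocked node in a layer has $\xi_u=(\theta_u(t)+e_u)_+$. An unblocked reversing node has

$$\theta_u(t)+e_u\le0,\qquad \xi_u\in\{0,\,-\theta_u(t)-e_u\}.$$

Suppose $\Gamma(x)$ is within parameter distance $1/4$ of a junction of two sweeps. The two possible values then correspond to those two sweeps. If $t$ lies beyond the junction, it does so by at most $\epsilon_1/2$, and the near equilibrium is within $\epsilon_1$ of the junction itself.

Otherwise, an unblocked reversing node has schedule at most $-1/2$ at $\Gamma(x)$. Only the value belonging to the current sweep is then within $2\epsilon_1$ of its value at $\Gamma(x)$.

In either case, the near equilibrium is within $\epsilon_1$ of some $\Gamma(x')$ with $|x'-x|\le1$. The last assertion holds because, for $t\ge12$ on $\Gamma$, marked memory nodes have value one and unmarked ones are blocked. $\square$
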